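\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}

\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}{Question}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\mid}{\mathrel{|}\allowbreak}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cl}{cl}

\newcommand\s{\subseteq}
\newcommand*\axiomfont[1]{\textsf{\textup{#1}}}
\newcommand\zfc{\axiomfont{ZFC}}
\newcommand\gch{\axiomfont{GCH}}
\newcommand\pfa{\axiomfont{PFA}}
\newcommand\mm{\axiomfont{MM}}

\begin{document}
\title[Semiproper forcing over a strongly compact cardinal]{Semiproper forcing over a strongly compact cardinal}
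\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We prove that a strongly compact cardinal does not suffice for forcing $\pfa$ or Martin's Maximum by a semiproper iteration.
    It is consistent that there is a strongly compact cardinal, yet no semiproper forcing that preserves the successor of an inaccessible cardinal $\theta$ forces ``$\pfa$ and $\theta=\omega_2$'' or makes $\theta$ supercompact.
\end{abstract}
\maketitle

\section{Introduction}
Which uses of a supercompact cardinal need only a strongly compact one?
Solovay's theorem on singular cardinal arithmetic is a classical example.
You \cite{You} recently added another, answering a question of Woodin:
if $\gch$ holds below a strongly compact cardinal, then it holds everywhere.

The most prominent use of a supercompact cardinal is in the consistency proofs of forcing axioms.
Baumgartner obtained the Proper Forcing Axiom ($\pfa$) by an iteration of proper forcings.
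Foreman, Magidor and Shelah \cite{FMS} obtained Martin's Maximum ($\mm$) by an iteration of semiproper forcings.
In both cases the iteration has size $\kappa$ and turns the supercompact cardinal $\kappa$ into $\omega_2$.

Viale and Wei\ss\ \cite{VW} studied what such constructions require.
Let $\kappa$ be inaccessible.
An iteration of length $\kappa$ is \emph{standard} iff its proper initial segments have size less than $\kappa$,
and direct limits are taken at $\kappa$ and stationarily often below $\kappa$.
They proved that if a standard iteration forces $\pfa$ and $\kappa=\omega_2$, then $\kappa$ is strongly compact,
and that if the iteration is also proper, then $\kappa$ is supercompact.
The second result uses the fact that proper forcing covers new countable sets of ordinals by old ones.
Iterations that force $\mm$ change cofinalities to $\omega$, so that result does not apply to them,
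and the following question remains.

\begin{q}\label{qmain}
    Suppose that $\kappa$ is strongly compact.
    Must there be a semiproper standard iteration that forces $\mm$, or at least $\pfa$, together with $\kappa=\omega_2$?
\end{q}

We show that the answer is negative, whether or not the forcing is an iteration.

\begin{mainthm}\label{thma}
    If a supercompact cardinal is consistent, then it is consistent that there is a strongly compact cardinal and the following holds.
    Whenever $\theta$ is inaccessible and $V[G]$ is a semiproper forcing extension in which $\theta^+$ is preserved,
    \begin{enumerate}
        \item $V[G]$ does not satisfy ``$\pfa$ and $\theta=\omega_2$'', and
        \item $\theta$ is not $\theta^+$-supercompact in $V[G]$.
    \end{enumerate}
\end{mainthm}

A standard iteration of length $\kappa$ preserves $\kappa^+$, and $\mm$ implies $\pfa$, so this settles Question~\ref{qmain}.
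Theorem~\ref{thma} comes from a new necessary condition, proved in $\zfc$.
It concerns \emph{avoiding pairs}, a form of Jensen's square principle recalled in Definition~\ref{dpair}.

\begin{mainthm}\label{thmb}
    Suppose that $\theta$ is inaccessible and that $V[G]$ is a semiproper forcing extension in which $\theta^+$ is preserved.
    Suppose that, in $V[G]$, either $\pfa$ holds and $\theta=\omega_2$, or $\theta$ is $\theta^+$-supercompact.
    Then, in $V$, there are stationarily many inaccessible $\delta<\theta$ such that $\delta^+$ carries no avoiding pair.
\end{mainthm}

If $\kappa$ is strongly compact, then $\kappa^+$ carries no avoiding pair.
Theorem~\ref{thmb} says that semiproper forcing can succeed only if this fact reflects below $\kappa$.
By You's theorem, a failure of $\gch$ always reflects below a strongly compact cardinal.
We show that the absence of avoiding pairs need not.
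Our model is close in spirit to one of Apter \cite{Apter},
in which $\square_{\delta^+}$ holds for every inaccessible $\delta$ other than a strongly compact cardinal.

These results fall short of the questions that motivate them.
We do not decide whether the consistency of a strongly compact cardinal implies that of $\pfa$, or that of a supercompact cardinal.
We only rule out the direct route through semiproper forcing.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Kanamori} for large cardinals and to \cite{Cummings} for iterated forcing and the lifting of embeddings.
For a set of ordinals $C$, let $\acc(C)$ be the set of nonzero $\beta<\sup(C)$ with $\sup(C\cap\beta)=\beta$.
Let $E^\eta_\omega:=\{\beta<\eta\mid\cf(\beta)=\omega\}$.

A forcing $\mathbb P$ is \emph{semiproper} iff, for every large enough regular $\chi$ and club many countable $X\prec H_\chi$,
every $p\in\mathbb P\cap X$ has an extension forcing $X[\dot G]\cap\omega_1=X\cap\omega_1$.
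A forcing is \emph{$\eta$-strategically closed} iff the second player has a winning strategy in the game of length $\eta$
in which the players build a descending sequence of conditions, and she moves at all even stages, including limit stages.

\begin{defn}\label{dpair}
    Suppose that $\eta\ge\omega_2$ is regular.
    \begin{enumerate}
        \item A \emph{coherent sequence} on $\eta$ is a sequence $\vec C=\langle C_\gamma\mid\gamma\in\acc(\eta)\rangle$
              such that each $C_\gamma$ is a club in $\gamma$, and $C_\beta=C_\gamma\cap\beta$ for all $\beta\in\acc(C_\gamma)$.
        \item A \emph{thread} through $\vec C$ is a club $T\s\eta$ with $T\cap\beta=C_\beta$ for all $\beta\in\acc(T)$.
        \item An \emph{avoiding pair} on $\eta$ is a pair $(\vec C,B)$, where $\vec C$ is a coherent sequence on $\eta$,
              $B\s E^\eta_\omega$ is stationary, and $\acc(C_\gamma)\cap B=\emptyset$ for every $\gamma\in\acc(\eta)$.
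    \end{enumerate}
\end{defn}

\begin{lemma}\label{lthread}
    Suppose that $(\vec C,B)$ is an avoiding pair on $\eta$.
    If $T$ is a thread through $\vec C$ in an outer model, and $\acc(T)$ is unbounded in $\eta$,
    then $\acc(T)$ is a closed unbounded subset of $\eta$ disjoint from $B$.
\end{lemma}
\begin{proof}
    Given $\beta\in\acc(T)$, pick $\gamma\in\acc(T)$ above $\beta$.
    Then $\beta\in\acc(T\cap\gamma)=\acc(C_\gamma)$, so $\beta\notin B$.
\end{proof}

We use three known results.

\begin{fact}\label{fthread}
    Every coherent sequence on a regular cardinal $\eta$ has a thread in each of the following cases:
    \begin{enumerate}
        \item (Todor\v cevi\'c \cite{Todorcevic}) $\pfa$ holds and $\eta\ge\omega_2$;
        \item (Solovay) there is an $\eta$-strongly compact cardinal $\theta\le\eta$.
    \end{enumerate}
\end{fact}

\begin{fact}[Viale and Wei\ss\ \cite{VW}]\label{fguess}
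    Assume $\pfa$, and let $\chi\ge\omega_2$ be regular.
    There are stationarily many $W\prec H_\chi$ of size $\omega_1$ with $\omega_1\s W$ that are \emph{guessing}:
    if $x\s y\in W$ and $x\cap a\in W$ for every countable $a\in W$, then $x\cap W=x'\cap W$ for some $x'\in W$.
\end{fact}

Let $W$ be guessing, and let $\pi:\bar W\rightarrow W$ be the inverse of its transitive collapse.
Applying the definition to $\pi[x]$ gives the form that we shall use:
\begin{equation}\label{eqguess}
    \text{\parbox{0.8\textwidth}{if $x\s y\in\bar W$, and $x\cap a\in\bar W$ for every $a$ that is countable in $\bar W$, then $x\in\bar W$.}}
\end{equation}

\begin{fact}[Magidor \cite{Magidor}; see also {\cite[\S6]{Gitik}}]\label{fmagidor}
    Suppose that $\kappa$ is strongly compact.
    Let $\mathbb R$ be the Magidor iteration of Prikry forcings on the measurable cardinals below $\kappa$. Then:
    \begin{enumerate}
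        \item $\kappa$ is strongly compact in $V^{\mathbb R}$;
        \item every measurable $\delta<\kappa$ has cofinality $\omega$ in $V^{\mathbb R}$;
        \item if $\delta<\kappa$ is inaccessible and not measurable, then $\mathbb R\cong\mathbb R_\delta*\dot{\mathbb R}^\delta$,
              where $\mathbb R_\delta$ is $\delta^+$-cc and $\dot{\mathbb R}^\delta$ is forced to add no subsets of $\delta^+$.
    \end{enumerate}
\end{fact}

\section{Avoiding pairs in semiproper extensions}\label{sec:zfc}

Semiproperness mentions only $\omega_1$.
The next lemma shows that an avoiding pair on $\eta$ makes semiproper forcing behave at $\eta$ as proper forcing does.
The idea of controlling end-extensions of countable models by non-reflecting sets and squares
comes from work on semistationary reflection \cite{Sakai,SV}.
The second claim below is standard (see \cite{FJ}), and we give the usual game argument.

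\begin{lemma}\label{lfreeze}
    Suppose that $(\vec C,B)$ is an avoiding pair on $\eta$ and that $\mathbb P$ is semiproper.
    Then $\mathbb P$ forces that $B$ meets every closed unbounded subset of $\eta$.
\end{lemma}
\begin{proof}
    Partition $B$ into stationary sets $\langle B_\alpha\mid\alpha<\omega_1\rangle$.
    Define $r:\eta\rightarrow\omega_1$ by $r(\beta):=\alpha$ for $\beta\in B_\alpha$, and $r(\beta):=0$ for $\beta\notin B$.

    \begin{claim}\label{clf}
        There is a sequence $\vec f=\langle f_\gamma:\gamma\rightarrow\omega_1\mid\gamma<\eta\rangle$ such that,
        whenever $\beta\in B\cap\gamma$, we have $f_\gamma(\xi)\ge r(\beta)$ for all large enough $\xi<\beta$.
    \end{claim}
    \begin{proof}
        We use recursion on $\gamma$, starting with $f_0:=\emptyset$.
        Given $f_\gamma$, put $f_{\gamma+1}(\gamma):=0$ and
        $$f_{\gamma+1}(\xi):=\max\{f_\gamma(\xi),r(\gamma)\}\quad\text{for }\xi<\gamma.$$
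        This keeps the property for each $\beta\in B\cap\gamma$, and secures it for $\beta=\gamma$.

        For limit $\gamma$ and $\xi<\gamma$, let $\xi':=\min(C_\gamma\setminus(\xi+1))$ and put $f_\gamma(\xi):=f_{\xi'+1}(\xi)$.
        Fix $\beta\in B\cap\gamma$, and let $\gamma^*:=\min(C_\gamma\setminus\beta)$.
        Since $\beta\notin\acc(C_\gamma)$, we have $\xi'=\gamma^*$ for all large enough $\xi<\beta$.
        So $f_\gamma$ agrees with $f_{\gamma^*+1}$ on a final segment of $\beta$.
        As $\beta<\gamma^*+1<\gamma$, the induction hypothesis applies.
    \end{proof}

    \begin{claim}\label{clgame}
        For every regular $\chi>\eta$, there are stationarily many countable $X\prec H_\chi$ such that
        $\sup(X\cap\eta)\in B_{X\cap\omega_1}$.
    \end{claim}
    \begin{proof}
        Fix $F:[H_\chi]^{<\omega}\rightarrow H_\chi$ such that every set closed under $F$ is an elementary submodel,
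        and write $\cl$ for the closure under $F$.
        For $\alpha<\omega_1$, consider the following game $\mathcal G_\alpha$ of length $\omega$.
        In round $n$, player I plays $\xi_n<\eta$ and player II answers with $\zeta_n\in[\xi_n,\eta)$.
        Player II wins iff
        $$\cl(\alpha\cup\{\zeta_n\mid n<\omega\})\cap\omega_1=\alpha.$$
        The game is open for I, and hence determined.

        Suppose that I has a winning strategy $\sigma_\alpha$ in $\mathcal G_\alpha$ for every $\alpha<\omega_1$.
        Since $\eta>\omega_1$ is regular, we can choose $\zeta_n<\eta$ recursively so that
        $\zeta_n\ge\sigma_\alpha(\zeta_0,\dots,\zeta_{n-1})$ for all $\alpha<\omega_1$.
        For club many $\alpha<\omega_1$, we have $\cl(\alpha\cup\{\zeta_n\mid n<\omega\})\cap\omega_1=\alpha$.
        For such an $\alpha$, this sequence defeats $\sigma_\alpha$, a contradiction.

        So II has a winning strategy $\tau$ in some $\mathcal G_\alpha$.
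        Since $B_\alpha$ is stationary, there is $\beta\in B_\alpha$ above $\omega_1$ that is closed under $\tau$ and satisfies $\cl(\beta)\cap\eta=\beta$.
        Let I play a sequence cofinal in $\beta$, and let $\langle\zeta_n\mid n<\omega\rangle$ be the answers of $\tau$.
        Then $X:=\cl(\alpha\cup\{\zeta_n\mid n<\omega\})$ satisfies $X\cap\omega_1=\alpha$ and $\sup(X\cap\eta)=\beta$.
    \end{proof}

    Now fix $p\in\mathbb P$ and a name $\dot D$ for a closed unbounded subset of $\eta$.
    Let $\chi$ be large.
    By Claim~\ref{clgame}, there is a countable $X\prec H_\chi$ that contains $\mathbb P,p,\dot D,\vec f$ and lies in the club witnessing semiproperness,
    such that $\beta:=\sup(X\cap\eta)$ belongs to $B_\alpha$, where $\alpha:=X\cap\omega_1$.
    Pick $q\le p$ forcing $X[\dot G]\cap\omega_1=\alpha$, and let $G$ be generic with $q\in G$.
    Then $X\s X[G]\prec H_\chi^{V[G]}$.

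    We check that $X[G]\cap\eta\s\beta$.
    Suppose that $\gamma\in X[G]\cap\eta$ and $\gamma\ge\beta$.
    Then $f_{\gamma+1}\in X[G]$.
    As $X\cap\beta$ is cofinal in $\beta$, Claim~\ref{clf} gives $\xi\in X\cap\beta$ with $f_{\gamma+1}(\xi)\ge r(\beta)=\alpha$.
    But $f_{\gamma+1}(\xi)\in X[G]\cap\omega_1=\alpha$, which is impossible.

    Thus $\sup(X[G]\cap\eta)=\beta$.
    The set $D:=\dot D^G$ belongs to $X[G]$ and is unbounded in $\eta$, so $D\cap\beta$ is cofinal in $\beta$.
    Hence $\beta\in D\cap B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmb}]
    Suppose that the conclusion fails.
    Fix in $V$ a club $E\s\theta$ such that $\delta^+$ carries an avoiding pair for every inaccessible $\delta\in E$.

    \medskip
    \emph{Case 1: in $V[G]$, $\pfa$ holds and $\theta=\omega_2$.}
    Work in $V[G]$, where $(\theta^+)^V=\omega_3$.
    Let $H:=(H_{\theta^+})^V$, and let $\chi$ be a large regular cardinal.
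    By Fact~\ref{fguess}, there is a guessing model $W\prec H_\chi$ with $H,E\in W$.
    Let $\pi:\bar W\rightarrow W$ be the inverse of the transitive collapse, and put
    $$\delta:=W\cap\theta=(\omega_2)^{\bar W},\qquad\zeta:=\otp(W\cap\omega_3)=(\omega_3)^{\bar W}.$$
    Since $E\in W$, we have $\delta\in E$.

    We first show that $\mathcal P(\delta)^V\s\bar W$.
    For $\alpha<\delta$, the set $(V_\alpha)^V$ is definable from $\alpha$ and $H$, so it belongs to $W$.
    Its cardinality in $V$ also belongs to $W$, and is less than $\theta$, hence less than $\delta$.
    So $(V_\alpha)^V$ has size at most $\omega_1$, is a subset of $W$, and is fixed pointwise by the collapse.
    It follows that $\delta$ is a strong limit cardinal in $V$, and that $(V_\delta)^V\s\bar W$.
    Now let $A\in\mathcal P(\delta)^V$.
    If $a$ is countable in $\bar W$, then $a\cap\delta\s\alpha$ for some $\alpha<\delta$, so $A\cap a=(A\cap\alpha)\cap a\in\bar W$.
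    By \eqref{eqguess}, $A\in\bar W$.

    Since $\delta$ is regular in $\bar W$, it is therefore regular in $V$, and so inaccessible in $V$.
    Every member of $(H_{\delta^+})^V$ is coded by a subset of $\delta$ in $V$, and the decoding can be done in $\bar W$.
    Thus
    \begin{equation}\label{eqh}
        (H_{\delta^+})^V\s\bar W.
    \end{equation}

    Next we show that $\zeta=(\delta^+)^V$.
    By \eqref{eqh}, every ordinal below $(\delta^+)^V$ has size at most $\delta$ in $\bar W$, so $(\delta^+)^V\le\zeta$.
    Conversely, let $\alpha\in W$ with $\theta\le\alpha<\omega_3$.
    Since $\omega_3=(\theta^+)^V$, there is a well-order $R\in H\cap W$ of $\theta$ of order type $\alpha$.
    Then $\pi^{-1}(R)=R\cap(\delta\times\delta)$ belongs to $V$ and has order type $\pi^{-1}(\alpha)$.
    So $\pi^{-1}(\alpha)<(\delta^+)^V$, and hence $\zeta\le(\delta^+)^V$.

    As $\delta\in E$ is inaccessible in $V$, there is in $V$ an avoiding pair $(\vec C,B)$ on $\zeta$.
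    Let
    $$x:=\{(\gamma,\beta)\mid\gamma\in\acc(\zeta),\ \beta\in C_\gamma\}\s\zeta\times\zeta.$$
    By \eqref{eqh}, $x\cap(\alpha\times\alpha)\in\bar W$ for every $\alpha<\zeta$.
    Since $\zeta$ is regular and uncountable in $\bar W$, it follows that $x\cap a\in\bar W$ for every $a$ that is countable in $\bar W$.
    By \eqref{eqguess}, $x\in\bar W$, and so $\vec C\in\bar W$.

    By Fact~\ref{fthread}(1) and elementarity, $\bar W$ contains a thread $T$ through $\vec C$.
    The set $\acc(T)$ is unbounded in $\zeta$, again because $\zeta$ is regular and uncountable in $\bar W$.
    By Lemma~\ref{lthread}, $V[G]$ contains a closed unbounded subset of $\zeta$ disjoint from $B$.
    This contradicts Lemma~\ref{lfreeze}.

    \medskip
    \emph{Case 2: $\theta$ is $\theta^+$-supercompact in $V[G]$.}
    Work in $V[G]$, and let $K:=(V_\theta)^V$.
    By Lemma~\ref{lfreeze}, every inaccessible $\delta\in E$ has the following property:
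    $K$ contains an avoiding pair $(\vec C,B)$ on $(\delta^+)^K$ such that $B$ meets every closed unbounded subset of $(\delta^+)^K$.

    Let $j:V[G]\rightarrow N$ witness that $\theta$ is $\theta^+$-supercompact.
    Then $\theta\in j(E)$, and $\theta$ is inaccessible in $N$.
    So $j(K)$ contains an avoiding pair $(\vec C,B)$ on $\eta:=(\theta^+)^{j(K)}$
    such that $B$ meets every closed unbounded subset of $\eta$ that belongs to $N$.

    If $A\in\mathcal P(\theta)^V$, then all proper initial segments of $A$ are in $K$, and so $A=j(A)\cap\theta\in j(K)$.
    Hence $\eta\ge(\theta^+)^V=\theta^+$.
    Also $\eta\le(\theta^+)^N=\theta^+$.
    By Fact~\ref{fthread}(2), $\vec C$ has a thread $T$.
    Since $N$ is closed under $\theta^+$-sequences, $T\in N$.
    By Lemma~\ref{lthread}, $\acc(T)$ is disjoint from $B$, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:model}

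We build a model with a strongly compact cardinal $\kappa$ in which the successor of every other inaccessible cardinal carries an avoiding pair.
The pairs are added by the usual forcing with initial segments.

\begin{defn}
    Suppose that $\delta$ is an uncountable cardinal.
    A nontrivial condition of $\mathbb Q_\delta$ is a pair $(\langle C_\gamma\mid\gamma\le\alpha\text{ is a limit ordinal}\rangle,b)$ such that:
    \begin{enumerate}
        \item $\alpha<\delta^+$ is a limit ordinal, called the \emph{top} of the condition;
        \item each $C_\gamma$ is a club in $\gamma$, and $C_\beta=C_\gamma\cap\beta$ for all $\beta\in\acc(C_\gamma)$;
        \item $b\s(\alpha+1)\cap E^{\delta^+}_\omega$, and $\acc(C_\gamma)\cap b=\emptyset$ for all limit $\gamma\le\alpha$.
    \end{enumerate}
    A condition extends one with top $\alpha$ iff both of its coordinates agree with that condition on $\alpha+1$.
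\end{defn}

\begin{lemma}\label{lq}
    $\mathbb Q_\delta$ is $\delta^+$-strategically closed and adds an avoiding pair on $\delta^+$.
\end{lemma}
\begin{proof}
    Write $\alpha_i$ for the top of the condition played at stage $i$.
    At her successor stages, the second player raises the current top $\alpha$ to $\alpha+\omega$,
    sets $C_{\alpha+\omega}:=(\alpha,\alpha+\omega)$, and adds nothing to $b$.
    At a limit stage $i<\delta^+$, she takes the union of the earlier moves, and sets
    $$\alpha_i:=\sup_{h<i}\alpha_h,\qquad C_{\alpha_i}:=\{\alpha_h\mid h<i\},\qquad\alpha_i\notin b.$$
    The members of $\acc(C_{\alpha_i})$ are the ordinals $\alpha_h$ for limit $h<i$.
    None of them is in $b$, and $C_{\alpha_h}=C_{\alpha_i}\cap\alpha_h$ for each of them.
    So this move is a condition, and the strategy is winning.
    It follows that $\mathbb Q_\delta$ preserves $\delta^+$, and that each condition has extensions with arbitrarily large tops below $\delta^+$.

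    It remains to see that the generic set $B$ is stationary.
    Fix a condition $p_0$ and a name $\dot D$ for a club in $\delta^+$.
    Choose a descending sequence $\langle p_n\mid n<\omega\rangle$ with tops $\alpha_n$
    such that $p_{n+1}$ forces $\dot D\cap(\alpha_n,\alpha_{n+1})\neq\emptyset$.
    Let $\alpha:=\sup_n\alpha_n$.
    Extend the union of the $p_n$ by setting $C_\alpha:=\{\alpha_n\mid n<\omega\}$ and putting $\alpha$ into $b$.
    This is a condition, and it forces $\alpha\in\dot D\cap\dot B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
    We may start from a model $V_0$ of $\gch$ in which $\kappa$ is supercompact.
    Cutting off the universe if necessary, we may assume that there is no inaccessible cardinal above $\kappa$.

    Let $\mathbb P_\kappa$ be the Easton support iteration of length $\kappa$ that forces with $\mathbb Q_\delta$
    at each stage $\delta$ that is inaccessible but not measurable in $V_0$, and is trivial at all other stages.
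    Let $G$ be generic, write $G_\delta$ for its restriction to $\mathbb P_\delta$, and put $V_1:=V_0[G]$.
    For inaccessible $\delta<\kappa$, the forcing $\mathbb P_\delta$ has size at most $\delta$,
    and the part of the iteration after stage $\delta$ is strategically closed up to the next inaccessible cardinal.
    So by Lemma~\ref{lq}, for each nontrivial stage $\delta$, the cardinal $(\delta^+)^{V_0}$ is preserved and carries an avoiding pair in $V_1$.

    \medskip
    \emph{Step 1: every measurable $\delta<\kappa$ of $V_0$ is measurable in $V_1$.}
    Let $j:V_0\rightarrow M$ be the ultrapower by a normal measure on $\delta$.
    Then $j(\mathbb P_\delta)=\mathbb P_\delta*\dot{\mathbb S}$.
    In $M[G_\delta]$, the forcing $\mathbb S$ is $\delta^+$-strategically closed and has at most $j(\delta)$ maximal antichains.
    In $V_0[G_\delta]$, we have $|j(\delta)|=\delta^+$, and $M[G_\delta]$ is closed under $\delta$-sequences.
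    So we can play a run of length $\delta^+$ against the strategy of $M[G_\delta]$ that meets all these antichains.
    This gives an $M[G_\delta]$-generic filter $S\s\mathbb S$ in $V_0[G_\delta]$.
    Thus $j$ lifts to $j:V_0[G_\delta]\rightarrow M[G_\delta][S]$, and $\delta$ is measurable in $V_0[G_\delta]$.
    Stage $\delta$ is trivial, and the later stages add no subsets of $\delta$.
    Hence $\delta$ is measurable in $V_1$.

    \medskip
    \emph{Step 2: $\kappa$ is supercompact in $V_1$.}
    Let $\lambda>\kappa$ be regular, and let $j:V_0\rightarrow M$ be the ultrapower by a normal fine measure on $\mathcal P_\kappa(\lambda)$.
    Since $2^\kappa\le\lambda$, the cardinal $\kappa$ is measurable in $M$.
    Moreover, $M$ has no inaccessible cardinal in $(\kappa,\lambda]$.
    So $j(\mathbb P_\kappa)=\mathbb P_\kappa*\dot{\mathbb S}$, where $\mathbb S$ is $\lambda^+$-strategically closed in $M[G]$.
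    In $V_1$, we have $|j(\kappa)|=\lambda^+$, and $M[G]$ is closed under $\lambda$-sequences.
    As in Step 1, there is an $M[G]$-generic filter $S\s\mathbb S$ in $V_1$, and $j$ lifts to $j:V_1\rightarrow M[G][S]$.
    Since $j[\lambda]\in M$ and $j(\kappa)>\lambda$, the lifted embedding shows that $\kappa$ is $\lambda$-supercompact in $V_1$.

    \medskip
    \emph{Step 3: the final model.}
    Let $V$ be the extension of $V_1$ by the forcing $\mathbb R$ of Fact~\ref{fmagidor}.
    Then $\kappa$ is strongly compact in $V$, and there is no inaccessible cardinal above it.

    Let $\delta<\kappa$ be inaccessible in $V$.
    It is then inaccessible in $V_0$ and in $V_1$.
    By Fact~\ref{fmagidor}(2), it is not measurable in $V_1$.
    By Step 1, it is not measurable in $V_0$.
    So $\delta$ is a nontrivial stage of $\mathbb P_\kappa$, and $V_1$ has an avoiding pair $(\vec C,B)$ on $\delta^+$.
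    By Fact~\ref{fmagidor}(3), $\mathbb R$ preserves $\delta^+$ and the stationarity of $B$.
    Hence $(\vec C,B)$ is an avoiding pair on $\delta^+$ in $V$.

    Finally, let $\theta$ be any inaccessible cardinal of $V$.
    Then $\theta\le\kappa$, so $\delta^+$ carries an avoiding pair for every inaccessible $\delta<\theta$.
    By Theorem~\ref{thmb}, no semiproper extension of $V$ that preserves $\theta^+$
    satisfies ``$\pfa$ and $\theta=\omega_2$'' or ``$\theta$ is $\theta^+$-supercompact''.
\end{proof}

\begin{remark}
    In the final model, let $j:V\rightarrow M$ be any ultrapower by a $\kappa$-complete nonprincipal ultrafilter.
    If its critical point is $\kappa$, then $M$ has an avoiding pair $(\vec C,B)$ on $\kappa^+$, while $\vec C$ has a thread in $V$.
    So $B$ is stationary in $M$ but not in $V$.
    A $\kappa^+$-supercompactness embedding cannot make this error.
    Lemma~\ref{lfreeze} says that no semiproper forcing over $M$ can correct it.
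\end{remark}

\begin{remark}
    Semiproperness enters only through Lemma~\ref{lfreeze}.
    So Theorems~\ref{thma} and~\ref{thmb} hold for every forcing that preserves $\omega_1$ and satisfies the conclusion of that lemma for all avoiding pairs.
    They say nothing about forcings that destroy the stationarity of these sets, or about constructions that first pass to an inner model.
\end{remark}

\begin{thebibliography}{99}

    \bibitem{Apter} A.~W. Apter, \emph{Strong compactness, square, GCH, and Woodin cardinals}, J. Symb. Log., published online 2022.

    \bibitem{Cummings} J.~Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010, 775--883.

    \bibitem{FJ} Q.~Feng and T.~Jech, \emph{Projective stationary sets and a strong reflection principle}, J. London Math. Soc. (2) \textbf{58} (1998), 271--283.

    \bibitem{FMS} M.~Foreman, M.~Magidor and S.~Shelah, \emph{Martin's maximum, saturated ideals, and nonregular ultrafilters. I}, Ann. of Math. (2) \textbf{127} (1988), 1--47.

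    \bibitem{Gitik} M.~Gitik, \emph{Prikry-type forcings}, Handbook of Set Theory, Springer, 2010, 1351--1447.

    \bibitem{Kanamori} A.~Kanamori, \emph{The Higher Infinite}, 2nd ed., Springer, 2003.

    \bibitem{Magidor} M.~Magidor, \emph{How large is the first strongly compact cardinal? or A study on identity crises}, Ann. Math. Logic \textbf{10} (1976), 33--57.

    \bibitem{Sakai} H.~Sakai, \emph{Semistationary and stationary reflection}, J. Symb. Log. \textbf{73} (2008), 181--192.

    \bibitem{SV} H.~Sakai and B.~Veli\v ckovi\'c, \emph{Stationary reflection principles and two cardinal tree properties}, J. Inst. Math. Jussieu \textbf{14} (2015), 69--85.

    \bibitem{Todorcevic} S.~Todor\v cevi\'c, \emph{A note on the proper forcing axiom}, Axiomatic Set Theory, Contemp. Math. \textbf{31}, Amer. Math. Soc., 1984, 209--218.

    \bibitem{VW} M.~Viale and C.~Wei\ss, \emph{On the consistency strength of the proper forcing axiom}, Adv. Math. \textbf{228} (2011), 2672--2687.

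    \bibitem{You} Z.~You, \emph{The generalized continuum hypothesis above a strongly compact cardinal}, preprint, 2026, arXiv:2610.07537.

\end{thebibliography}

\end{document}
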